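\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\half}{\frac{1}{2}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Exact uniqueness classes]{Diffusion transformations and exact uniqueness classes for the Black-Scholes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
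We determine which growth conditions yield uniqueness in the Cauchy problem for $v_t=\half\sigma^2v_{xx}$ on an interval, assuming only the Engelbert-Schmidt conditions. Let $H$ be any positive continuous function that dominates some nonzero nonnegative solution. We show that solutions of order $O(H)$ are unique if and only if a certain $h$-transform of the underlying diffusion does not explode, where $h$ is the envelope of the $\lambda$-harmonic functions lying below $H$. This contains both T\"acklind's theorem for the heat equation and the martingale criterion of Bayraktar and Xing. It also shows that, for true martingales in general, linear growth cannot be replaced by any faster rate. As an application we give necessary and sufficient boundary conditions for a solution of the Black-Scholes equation to be the stochastic solution. They apply to every continuous integrable payoff and extend the uniqueness theorems of \c{C}etin and of \c{C}etin and Larsen for markets with bubbles.
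\end{abstract}
\maketitle

\section{Introduction}
Suppose that a stock price follows the driftless diffusion $dX_t=\sigma(X_t)dB_t$. The price $E^x[g(X_t)]$ of a European claim then solves
\begin{equation}\label{e:cauchy}
v_t=\half\sigma^2v_{xx},\qquad v(0,\cdot)=g.
\end{equation}
This problem always has other solutions, and the price is usually singled out by a growth condition $|v(t,x)|\leq CH(x)$. The purpose of this paper is to decide for which pairs $(\sigma,H)$ such a condition works.

In mathematical finance the question has been studied mainly for $H$ of linear growth. Bayraktar and Xing \cite{BX} proved that uniqueness holds in that class exactly when $X$ is a martingale; see \cite{BX26} for recent multidimensional results on the same class. If $X$ is a strict local martingale, Ekstr\"om and Tysk \cite{ET} obtained uniqueness under strictly sublinear growth. \c{C}etin \cite[Theorem 6.2]{C} reached payoffs of linear growth by passing to the $h$-transform of $X$ with $h(x)=x$, whose explosion time reflects the failure of the martingale property. His theorem requires a Yamada-Watanabe condition on $\sigma$ and growth conditions on the solution at both boundaries. Tsuzuki \cite{Ts} observed that it also needs a bound that is uniform near $t=0$. \c{C}etin and Larsen \cite{CL} treated real-valued $X$ under the Engelbert-Schmidt conditions, for payoffs and solutions dominated by a $\lambda$-harmonic function with a fixed $\lambda$.

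For the heat equation much larger classes are available. Improving on Tychonoff \cite{Ty}, T\"acklind \cite{Ta} showed that $H(x)=\exp(|x|\beta(|x|))$, with $\beta$ nondecreasing, gives uniqueness if and only if $\int^\infty dx/\beta(x)=\infty$. Results of this type for variable coefficients are known under structural or growth hypotheses on the coefficients; see Zhitomirskii \cite{Z1,Z2}, Eidelman, Kamin and Porper \cite{EKP}, and the survey \cite{Gr}. We are not aware of a necessary and sufficient condition that applies to an arbitrary $\sigma$ and an arbitrary $H$.

Our main result, Theorem \ref{t:main}, is such a condition. Near each boundary we replace $H$ by the supremum $h$ of the $\lambda$-harmonic functions below it, where $\lambda$ ranges over $[0,\infty)$. Uniqueness holds if and only if the transformed diffusion
\begin{equation}\label{e:htr}
dY_t=\sigma(Y_t)dB_t+\sigma^2(Y_t)\frac{h'(Y_t)}{h(Y_t)}dt
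\end{equation}
cannot reach that boundary in finite time. Transformations of this form are the subject of \cite{C}. Thus the link between explosion and non-uniqueness, familiar for bounded and linearly growing solutions, persists at every rate of growth. For regular weights one may take $h=H$, and Feller's test gives an explicit answer (Corollary \ref{c:regular}). In general the envelope is indispensable. Indeed, for every superlinear $H$ we construct a true martingale with smooth $\sigma$ for which uniqueness fails (Proposition \ref{p:sharp}).

Theorem \ref{t:bs} applies this to the identification of prices. It removes from \cite[Theorem 6.2]{C} the regularity of $\sigma$, the growth and sign restrictions on $g$, and all upper bounds on the solution other than one time-averaged condition at each boundary that is not natural. The remaining conditions are necessary as well as sufficient. The special case of nonnegative solutions belongs to the theory initiated by Widder \cite{W}. It is close to the representation theorems of Sawyer \cite{Sa}, K\"uchler \cite{Ku} and Mendez-Hernandez and Murata \cite{MM} (see also \cite{IM}), and we claim no priority for that case.

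Several ingredients of the proofs are borrowed. The envelope plays the part of the log-convex minorant in the Denjoy-Carleman theorem. Our uniqueness argument is a stopping-time relative of T\"acklind's iteration over expanding intervals, and the levels at which we stop are found by optimising a ratio, as in Beibel and Lerche \cite{BL}. The counterexamples follow Tychonoff's idea of prescribing Cauchy data on a vertical line, with Ingham's construction \cite{In} supplying the data. We also use the eigenvalue factorisation of passage times \cite{Ke} and the log-concavity of convolutions of exponentials \cite{HW}. Sufficiency and necessity are matched by an estimate based on Sturm's oscillation theory.

The paper is arranged as follows. Section \ref{s:prelim} collects the facts on one-dimensional diffusions that we need. Section \ref{s:classes} states the criterion for uniqueness and works out examples. Section \ref{s:bs} deals with the stochastic solution, and Section \ref{s:conc} concludes. The longer proofs are in the Appendix.

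\section{Preliminaries}\label{s:prelim}
Let $-\infty\leq l<r\leq\infty$. The following is in force throughout.
\begin{assumption}\label{a:ES}
The function $\sigma:(l,r)\to(0,\infty)$ is Borel and $\sigma^{-2}$ is locally integrable.
\end{assumption}
The equation $dX_t=\sigma(X_t)dB_t$ then has a weak solution, unique in law, up to its exit time $\zeta$ from $(l,r)$ \cite[Theorem 5.5.15]{KS}. We write $P^x$ for its law when $X_0=x$. A drift satisfying the Engelbert-Schmidt conditions can be removed by a change of scale, so our results cover that case too. Set
\[
m(dx):=\frac{2\,dx}{\sigma^2(x)},\qquad T_y:=\inf\{t\geq0:X_t=y\},\qquad T_{a,b}:=T_a\wedge T_b.
\]
For $f\in C^1$ with a locally absolutely continuous derivative let $\bbA f:=\half\sigma^2f''$; identities involving $\bbA$ are understood a.e. A solution of $\bbA f=\lambda f$ is called $\lambda$-harmonic.

The transition density $p$ with respect to $m$ is positive and continuous. For $\lambda>0$ the potential density $u^\lambda(x,y)=\int_0^\infty e^{-\lambda t}p(t,x,y)dt$ is $\lambda$-harmonic in $x\neq y$, its derivative jumps by $-1$ at $y$, and $u^\lambda(x,y)=E^x[e^{-\lambda T_y}]u^\lambda(y,y)$; see \cite[Chapter II]{BS}. The boundary $r$ is \emph{natural} if
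\[
r=\infty\mbox{ and }\int^\infty x\,m(dx)=\infty,\quad\mbox{or}\quad r<\infty\mbox{ and }\int^r(r-x)\,m(dx)=\infty.
\]
A finite boundary is natural if and only if it is inaccessible. When $(l,r)=(0,\infty)$, infinity is natural if and only if $X$, absorbed at $0$, is a martingale \cite{DS,Ko}. Every definition or statement made for $r$ is transferred to $l$ by considering $-X$.

\begin{definition}
Let $0<T\leq\infty$. A continuous $v:[0,T)\times(l,r)\to\bbR$ is a \emph{solution} if
\begin{equation}\label{e:mv}
v(t,x)=E^x[v(t-\rho,X_\rho)]
\end{equation}
whenever $t<T$, $l<a<x<b<r$ and $\rho\leq t\wedge T_{a,b}$ is a stopping time. It is a \emph{null solution} if in addition $v(0,\cdot)=0$. A \emph{classical solution} is a continuous $v$ that is $C^{1,2}$ for $t>0$ and satisfies $v_t=\half\sigma^2v_{xx}$ there.
\end{definition}

Fix $c\in(l,r)$. For complex $\lambda$ let $\chi_\lambda$ be the $\lambda$-harmonic function with $\chi_\lambda(c)=0$ and $\chi'_\lambda(c)=1$. In particular $\chi_0(x)=x-c$. For $\lambda\geq0$ it is convex and increasing on $[c,r)$, and
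\begin{equation}\label{e:laplace}
E^x\big[e^{-\lambda T_b};T_b<T_c\big]=\frac{\chi_\lambda(x)}{\chi_\lambda(b)},\qquad c<x\leq b<r.
\end{equation}
We use the following classical facts \cite{KK,Ze}. The function $\lambda\mapsto\chi_\lambda(b)$ is entire of order at most $\half$, and
\begin{equation}\label{e:product}
\chi_\lambda(b)=(b-c)\prod_{n\geq1}\Big(1+\frac{\lambda}{\lambda_n(b)}\Big),
\end{equation}
where $0<\lambda_1(b)<\lambda_2(b)<\dots$ are the Dirichlet eigenvalues of $-\bbA$ on $(c,b)$. They decrease when the interval is enlarged. Let $N_{a,b}(\theta)$ be the number of zeros of $\chi_{-\theta}$ in $(a,b]$. By Sturm's oscillation theorem $N_{c,b}(\theta)=\#\{n:\lambda_n(b)\leq\theta\}$. By his comparison and separation theorems, for $c\leq a<b<r$,
\begin{equation}\label{e:sturm}
N_{a,b}(\theta)\leq N_{a,b}(\theta')+1\quad\mbox{if }0<\theta\leq\theta',\qquad\lim_{\theta\to\infty}N_{a,b}(\theta)=\infty.
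\end{equation}
Taking logarithms in (\ref{e:product}) we obtain, for $c<a\leq b<r$, $\lambda\geq0$ and real $\xi$,
\begin{align}
\log\frac{\chi_\lambda(b)}{\chi_\lambda(a)}&=\log\frac{b-c}{a-c}+\int_0^\infty\frac{\lambda}{\lambda+\theta}N_{a,b}(\theta)\frac{d\theta}{\theta},\label{e:real}\\
\log\frac{|\chi_{i\xi}(b)|}{|\chi_{i\xi}(a)|}&=\log\frac{b-c}{a-c}+\int_0^\infty\frac{\xi^2}{\xi^2+\theta^2}N_{a,b}(\theta)\frac{d\theta}{\theta}.\label{e:imag}
\end{align}
In particular $|\chi_{i\xi}(x)|$ is increasing in $x>c$ and in $|\xi|$.

For $\lambda\geq0$ and $c\leq a\leq b\leq r$ define
\[
\tau_\lambda(a,b):=\int_a^b\frac{1}{\chi^2_\lambda(x)}\int_c^x\chi_\lambda^2(y)\,m(dy)\,dx.
\]
Differentiating the equation for $\chi_\lambda$ in $\lambda$ gives $\chi_\lambda\partial_\lambda\chi'_\lambda-\chi'_\lambda\partial_\lambda\chi_\lambda=\int_c^x\chi_\lambda^2dm$. Hence, for $c<a\leq b<r$,
\begin{equation}\label{e:tau}
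\begin{split}
\tau_\lambda(a,b)&=\partial_\lambda\log\frac{\chi_\lambda(b)}{\chi_\lambda(a)}=\int_0^\infty\frac{N_{a,b}(\theta)}{(\lambda+\theta)^2}d\theta,\\
\tau_\lambda(c,b)&=\partial_\lambda\log\chi_\lambda(b)=\sum_{n\geq1}\frac{1}{\lambda+\lambda_n(b)}.
\end{split}
\end{equation}
It follows that $\tau_\lambda$ is nonincreasing in $\lambda$, that $\tau_\lambda\leq4\tau_{2\lambda}$, and that $\chi_\lambda/\chi_\mu$ is strictly increasing on $(c,r)$ if $\lambda>\mu\geq0$.

\begin{lemma}\label{l:natural}
Let $\lambda>\mu\geq0$. If $r$ is natural, then $\tau_\mu(c,r)=\infty$ and $\chi_\lambda/\chi_\mu\to\infty$ at $r$. Otherwise $\chi_\lambda/\chi_\mu$ is bounded on $(c,r)$, and the limits $\lambda_n(r):=\lim_{b\uparrow r}\lambda_n(b)$ satisfy $\sum_n1/\lambda_n(r)=\tau_0(c,r)<\infty$.
\end{lemma}
\begin{proof}
By Fubini's theorem $\tau_0(c,r)=\int_c^r(y-c)^2\big(\frac1{y-c}-\frac1{r-c}\big)m(dy)$, which is infinite exactly when $r$ is natural. In view of (\ref{e:tau}) it remains to show that $r$ is not natural if $\tau_\lambda(c,r)<\infty$ for some $\lambda>0$. In that case $N_{c,b}(\lambda)\leq2\lambda\tau_\lambda(c,r)$ for all $b$, so $\chi_{-\lambda}$ has a last zero $c'\in[c,r)$. The Dirichlet eigenvalues $\lambda'_n(b)$ of $(c',b)$ therefore exceed $\lambda$, and they are at least $\lambda_n(b)$. Thus $\sum_n1/\lambda'_n(b)\leq2\tau_\lambda(c,r)$ for all $b$. Now apply the first sentence with $c'$ in place of $c$.
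\end{proof}

Let $\pi_{x,b}(ds):=P^x(T_b\in ds,\,T_b<T_c)$. Let $K_b$ be the distribution function of $\sum_n\mathbf e_n/\lambda_n(b)$, where the $\mathbf e_n$ are independent unit exponential variables.
\begin{lemma}\label{l:passage}
Let $c<x<b<r$ and $\delta>0$.
\begin{enumerate}[leftmargin=*]
\item $K_b$ is positive and log-concave on $(0,\infty)$, and
\begin{equation}\label{e:conv}
K_x*\pi_{x,b}=\frac{x-c}{b-c}K_b.
\end{equation}
In particular $\pi_{x,b}([0,\delta])\geq\frac{x-c}{b-c}K_b(\delta)>0$. If $r$ is not natural, $\inf_bK_b(\delta)>0$.
\item $\pi_{x,b}$ has a density that is smooth on $\bbR$ and vanishes on $(-\infty,0]$. If $\sigma$ is continuous, this density is $C^{1,2}$ in $(t,x)\in\bbR\times(c,b)$ and solves the differential equation in (\ref{e:cauchy}).
\end{enumerate}
\end{lemma}
\begin{proof}
Log-concavity is preserved by convolution, by passing from a density to its distribution function, and by limits \cite{Pr}. A sum of independent exponential variables with summable means is below $\delta$ with positive probability, since Markov's inequality controls the tail of the series. This applies to $K_b$. If $r$ is not natural, it also applies to $K_r$, and $K_r\leq K_b$. By (\ref{e:product}),
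\begin{equation}\label{e:LK}
\int_0^\infty e^{-\lambda s}K_b(s)ds=\frac{b-c}{\lambda\chi_\lambda(b)},\qquad\lambda>0,
\end{equation}
so (\ref{e:conv}) follows from (\ref{e:laplace}). Finally, (\ref{e:sturm}) and (\ref{e:imag}) show that the Fourier transform $\chi_{i\xi}(x)/\chi_{i\xi}(b)$ of $\pi_{x,b}$ decays faster than any power of $|\xi|$, locally uniformly in $x$. Part (2) follows by differentiating the inversion formula.
\end{proof}

Write $Pg(t,x):=E^x[g(X_t);t<\zeta]$. The next lemma is proved in Appendix \ref{a:reg}. It shows that all our results are statements about classical solutions when $\sigma$ is continuous.
\begin{lemma}\label{l:reg}
\begin{enumerate}[leftmargin=*]
\item Every classical solution is a solution. The converse holds if $\sigma$ is continuous.
\item If $g\geq0$ is continuous on $(l,r)$ and $Pg$ is finite on $[0,T)\times(l,r)$, then $Pg$ is a solution.
\end{enumerate}
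\end{lemma}

\section{Uniqueness classes and explosion of transformed diffusions}\label{s:classes}
A \emph{weight} is a continuous function $H:(l,r)\to(0,\infty)$. For $T<\infty$ we denote by $\cC_H$ the space of solutions on $[0,T)\times(l,r)$ for which $v/H$ is bounded. To a weight we attach
\[
\kappa(\lambda):=\inf_{c<x<r}\frac{H(x)}{\chi_\lambda(x)},\qquad h(x):=\sup_{\lambda\geq0}\kappa(\lambda)\chi_\lambda(x),\quad c<x<r.
\]
The function $\kappa$ is nonincreasing. The \emph{envelope} $h$ is convex and satisfies $h\leq H$. It vanishes identically if $\kappa(0)=0$. Otherwise it is positive and $h/\chi_0$ is nondecreasing.
\begin{definition}\label{d:adm}
The weight $H$ is \emph{admissible at $r$} if $h\equiv0$ or
\begin{equation}\label{e:feller}
F(h):=\int_c^r\frac{1}{h^2(x)}\int_c^xh^2(y)\,m(dy)\,dx=\infty.
\end{equation}
\end{definition}
The diffusion (\ref{e:htr}) has scale density $h^{-2}$ and speed measure $h^2m$. By Feller's test \cite[Theorem 5.5.29]{KS}, condition (\ref{e:feller}) says precisely that it does not reach $r$ in finite time.

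We shall also express the criterion in terms of the nondecreasing functions
\[
M_r(\xi):=\sup_{c<x<r}\frac{|\chi_{i\xi}(x)|}{H(x)},\qquad M_l(\xi):=\sup_{l<x<c}\frac{|\chi_{i\xi}(x)|}{H(x)},\qquad\xi\geq0,
\]
which take values in $(0,\infty]$. The proof of the following theorem is given in Appendix \ref{a:main}.

\begin{theorem}\label{t:main}
Let $0<T<\infty$ and let $H$ be a weight such that $\cC_H$ contains a nonzero nonnegative solution. The following are equivalent.
\begin{enumerate}
\item The only null solution in $\cC_H$ is $0$.
\item Every solution with $v(0,\cdot)\geq0$ and $v\geq-CH$ for some constant $C$ is nonnegative.
\item $H$ is admissible at $l$ and at $r$.
\item $\displaystyle\int_1^\infty\frac{\log M_l(\xi)}{\xi^2}d\xi=\int_1^\infty\frac{\log M_r(\xi)}{\xi^2}d\xi=\infty$.
\end{enumerate}
The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ hold for every weight.
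\end{theorem}

In particular the validity of these statements depends neither on $T$ nor on $c$.
\begin{remark}
The hypothesis on $\cC_H$ only excludes classes that contain no price of a nonzero nonnegative claim. It holds if $H$ dominates a positive affine function, for instance if $\inf H>0$. It cannot be omitted. For Brownian motion on $(0,\infty)$, a null solution that is $O(x^2)$ at the origin has zero Cauchy data there, and so vanishes by Holmgren's theorem whatever its growth at infinity.
\end{remark}

Two situations can be settled directly from the definition.
\begin{lemma}\label{l:easy}
\begin{enumerate}[leftmargin=*]
\item If $\kappa(\lambda)=0$ for some $\lambda\geq0$, then $H$ is admissible at $r$. This is the case if $r$ is natural and $H=O(\chi_\mu)$ at $r$ for some $\mu\geq0$.
\item If $r$ is not natural, $H$ is admissible at $r$ if and only if $\liminf_{x\uparrow r}H(x)/(x-c)=0$.
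\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\kappa(\lambda)=0<\kappa(0)$. Then $\chi_\lambda/\chi_0$ is unbounded, so $r$ is natural. Only parameters below $\lambda$ contribute to $h$, so $h/\chi_\lambda$ is nonincreasing and $F(h)\geq\tau_\lambda(c,r)=\infty$. The second sentence of (1) follows from Lemma \ref{l:natural} with $\lambda=\mu+1$. The condition in (2) means that $\kappa(0)=0$. If it fails, the monotonicity of $h/\chi_0$ gives $F(h)\leq\tau_0(c,r)<\infty$.
\end{proof}
Taking $H(x)=1+x$ on $(0,\infty)$ and using Lemma \ref{l:easy} at infinity, we recover the martingale criterion of \cite{BX}; at the origin this weight is admissible exactly when the origin is inaccessible. At a natural boundary, the classes used in \cite{BX,C,CL} all fall under Lemma \ref{l:easy}(1). The substance of Theorem \ref{t:main} lies in weights that outgrow every $\chi_\lambda$. For regular weights the envelope need not be computed.

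\begin{corollary}\label{c:regular}
Suppose that on some interval $[c_1,r)$, with $c_1>c$, the weight satisfies $\bbA H=VH$, where $V$ is nonnegative and nondecreasing, and that $H'(c_1)>0$. Then $H$ is admissible at $r$ if and only if
\begin{equation}\label{e:fellerH}
\int_{c_1}^r\frac{1}{H^2(x)}\int_{c_1}^x\frac{H^2(y)}{\sigma^2(y)}dy\,dx=\infty.
\end{equation}
\end{corollary}
\begin{proof}
Extend $V$ by zero to $[c,c_1)$ and let $G$ solve $\bbA G=VG$ with $G(c)=0$ and $G'(c)=1$. Since $G$ and $H$ solve the same equation on $[c_1,r)$ with positive Cauchy data, they are comparable there. Hence $\eps G\leq H$ on $(c,r)$ for some $\eps>0$. Consider
\[
D_\lambda(x):=(\chi'_\lambda G-\chi_\lambda G')(x)=\int_c^x(\lambda-V)\chi_\lambda G\,dm.
\]
Fix $x$. As $D_0(x)\leq0\leq D_{V(x)}(x)$, we have $D_\lambda(x)=0$ for some $\lambda\in[0,V(x)]$. The monotonicity of $V$ then forces $D_\lambda\geq0$ on $(c,x)$ and $D_\lambda\leq0$ on $(x,r)$. Thus $\chi_\lambda/G$ is maximal at $x$, that is, a multiple of $\chi_\lambda$ touches $G$ from below at $x$. Consequently $\eps G\leq h\leq H$, and $h$ is comparable to $H$ on $[c_1,r)$. The part of $F(h)$ with $y<c_1$ is at most $\int_c^{c_1}(y-c)m(dy)<\infty$, because $h/\chi_0$ is nondecreasing.
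\end{proof}

\begin{example}
Let $\sigma=1$ on $\bbR$, $c=0$ and $H(x)=\exp(|x|\beta(|x|))$, where $\beta$ is positive, continuous and increases to infinity. Here $\chi_\lambda(x)=\sinh(\sqrt{2\lambda}x)/\sqrt{2\lambda}$, so that
\[
\log M_r(q^2)=\sup_{x>0}x(q-\beta(x))+O(\log q),\qquad q\to\infty.
\]
The supremum lies between $\frac q2\beta^{-1}(\frac q2)$ and $q\beta^{-1}(q)$. Condition (4) becomes $\int^\infty\beta^{-1}(q)q^{-2}dq=\infty$, or $\int^\infty dx/\beta(x)=\infty$. This is T\"acklind's theorem.
\end{example}

\begin{example}
Let $r=\infty$ and $\sigma^2(x)=x^2(\log x)^\gamma$ for large $x$. If $\gamma>1$, a weight is admissible at infinity if and only if $\liminf H(x)/x=0$. For $\gamma\leq1$ and $q>0$ take
\[
H(x)=\exp\big((\log x)^{2-\gamma}(\log\log x)^q\big)
\]
for large $x$. Then $\bbA H/H$ is eventually positive and increasing. With $z=\log x$, the integral in (\ref{e:fellerH}) behaves like $\int^\infty dz/(z(\log z)^q)$. Hence $H$ is admissible if and only if $q\leq1$. In the borderline martingale model $\gamma=1$, the growth $x^{\log\log x}$ is allowed while $x^{(\log\log x)^{1+\eps}}$ is not.
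\end{example}

These examples might suggest that a true martingale always leaves some room above linear growth. This is false.
\begin{proposition}\label{p:sharp}
Let $H\geq1$ be a weight on $(0,\infty)$ with $H(x)/x\to\infty$ as $x\to\infty$. There is a smooth $\sigma$ such that $X$ is a strictly positive martingale and $\cC_H$ contains a nonzero classical null solution.
\end{proposition}
\begin{proof}
Choose integers $1\leq j_1<j_2<\dots$ such that $H(x)\geq xe^{n^3}$ for $x\geq2^{j_n}$. Let $\sigma$ be smooth, equal to $x^2$ outside the intervals $(2^{j_n},2^{j_n+1})$, at least $x$ on these intervals, and equal to $x$ on their middle thirds. Both boundaries are natural.

Take $c=1$. Put $\beta_j=1$ if $j$ is one of the $j_n$, and $\beta_j=2^{-j}$ otherwise. Then $\sigma^{-2}\leq4^{-j}\beta_j^2$ on $[2^j,2^{j+1}]$. For $\xi>0$ convexity gives $\chi_\xi(x)\leq x\chi_\xi'(x)$. Comparison with the constant coefficient equation yields, with $s=\beta_j\sqrt{2\xi}$,
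\[
\chi'_\xi(2^{j+1})\leq(\cosh s+s\sinh s)\chi'_\xi(2^j)\leq e^{2s}\chi'_\xi(2^j).
\]
Together with (\ref{e:product}), this shows $|\chi_{i\xi}(x)|\leq\chi_\xi(x)\leq x\exp(3(n+2)\sqrt\xi)$ for $1<x\leq2^{j_{n+1}}$ and $n\geq0$. Therefore
\[
\log M_r(\xi)\leq C+\sup_{n\geq0}\big(3(n+2)\sqrt\xi-n^3\big)=O(\xi^{3/4}),
\]
and condition (4) of Theorem \ref{t:main} fails.
\end{proof}
For $H(x)=1+x^{1+\eps}$ the integral in (\ref{e:fellerH}) diverges whenever $X$ is a martingale. So the proposition also shows that $h$ cannot be replaced by $H$ in Definition \ref{d:adm}.

\section{The stochastic solution of the Black-Scholes equation}\label{s:bs}
We now ask which solution of (\ref{e:cauchy}) is the price. The only requirement on the payoff is that the price exists. The proof is in Appendix \ref{a:bs}.

\begin{theorem}\label{t:bs}
Let $0<T\leq\infty$ and let $g$ be continuous on $(l,r)$, with $P|g|$ finite on $[0,T)\times(l,r)$. Then $Pg$ is a solution. A solution $v$ with $v(0,\cdot)=g$ equals $Pg$ if and only if the following hold for each $z\in\{l,r\}$ and each $t<T$.
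\begin{enumerate}
\item[(a)] If $z$ is not natural, then
\[
\liminf_{x\to z}\frac{1}{|x-c|}\int_0^t|v(s,x)|\,ds=0.
\]
\item[(b)] If $z$ is natural, then there is a weight $H$, admissible at $z$, such that $v(s,x)\geq-Pg^-(s,x)-H(x)$ for all $s\leq t$ and all $x$ between $c$ and $z$.
\end{enumerate}
For $v=Pg$ the lower limit in (a) is a limit.
\end{theorem}

Condition (b) is one-sided. By Lemma \ref{l:easy} it holds for every nonnegative $v$. For a stock price this gives the following.

\begin{corollary}\label{c:bs}
Let $(l,r)=(0,\infty)$ and let $g\geq0$ be continuous, with $Pg$ finite on $[0,T)\times(0,\infty)$. Then $Pg$ is the only nonnegative solution with initial value $g$ that satisfies, for all $t<T$,
\begin{align}
\liminf_{x\to\infty}\frac1x\int_0^tv(s,x)ds&=0\qquad\mbox{if $X$ is a strict local martingale},\label{e:bcinf}\\
\liminf_{x\to0}\int_0^tv(s,x)ds&=0\qquad\mbox{if $0$ is accessible}.\label{e:bczero}
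\end{align}
\end{corollary}
Neither condition can be dropped, since one may add to $Pg$ the null solution $x-E^x[X_t]$ in the first case and $P^x(\zeta\leq t)$ in the second. A claim that pays a constant $g_0$ upon absorption is covered by applying Theorem \ref{t:bs} to $g-g_0$ and $v-g_0$.

\begin{remark}
In \cite[Theorem 6.2]{C} the payoff has at most linear growth and the result is phrased for $w=v/x$. There $v$ is required to be bounded near $0$, and to tend to $0$ if the origin is accessible, while $w$ must vanish at infinity locally uniformly in $t>0$. The proof also uses that $w$ is bounded near infinity up to $t=0$. These conditions imply (\ref{e:bcinf}) and (\ref{e:bczero}) by bounded convergence. In the same way, Theorem \ref{t:bs} and Lemma \ref{l:easy} contain the uniqueness assertions of \cite[Theorem 3.1]{CL}.

Some control near $t=0$ is unavoidable. For $\sigma(x)=x^2$, Tsuzuki \cite{Ts} points to the nonnegative null solution $t^{-3/2}\exp(-1/(2x^2t))$, which is bounded in $x$ locally uniformly in $t>0$. It is excluded by (\ref{e:bcinf}), because the limit there equals $\sqrt{2\pi}$.
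\end{remark}

\section{Conclusion}\label{s:conc}
For one-dimensional diffusions under the Engelbert-Schmidt conditions, we have characterised the growth conditions that give uniqueness in the Cauchy problem, among all those that allow a nonzero nonnegative solution. The answer is Feller's test for the transform of the diffusion by the envelope of the weight. From it we obtained necessary and sufficient conditions for a solution to be the price of an arbitrary continuous integrable payoff. Our arguments rely on Sturm's theory, and they do not address time-dependent coefficients or several space dimensions.

\begin{thebibliography}{99}
\bibitem{BX} E.~Bayraktar and H.~Xing, \emph{On the uniqueness of classical solutions of Cauchy problems}, Proc. Amer. Math. Soc., 138 (2010), pp.~2061--2064.
\bibitem{BX26} E.~Bayraktar and H.~Xing, \emph{Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions}, arXiv:2611.07083, 2026.
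\bibitem{BL} M.~Beibel and H.~R. Lerche, \emph{Optimal stopping of regular diffusions under random discounting}, Theory Probab. Appl., 45 (2001), pp.~547--557.
\bibitem{BS} A.~N. Borodin and P.~Salminen, \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed., Birkh\"auser, 2002.
\bibitem{C} U.~\c{C}etin, \emph{Diffusion transformations, Black-Scholes equation and optimal stopping}, Ann. Appl. Probab., 28 (2018), pp.~3102--3151.
\bibitem{CL} U.~\c{C}etin and K.~Larsen, \emph{Uniqueness in Cauchy problems for diffusive real-valued strict local martingales}, Trans. Amer. Math. Soc. Ser. B, 10 (2023), pp.~381--406.
\bibitem{DS} F.~Delbaen and H.~Shirakawa, \emph{No arbitrage condition for positive diffusion price processes}, Asia-Pacific Financial Markets, 9 (2002), pp.~159--168.
\bibitem{EKP} S.~Eidelman, S.~Kamin and F.~Porper, \emph{Uniqueness of solutions of the Cauchy problem for parabolic equations degenerating at infinity}, Asymptot. Anal., 22 (2000), pp.~349--358.
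\bibitem{ET} E.~Ekstr\"om and J.~Tysk, \emph{Bubbles, convexity and the Black-Scholes equation}, Ann. Appl. Probab., 19 (2009), pp.~1369--1384.
\bibitem{Gr} A.~Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc., 36 (1999), pp.~135--249.
\bibitem{HW} I.~I. Hirschman and D.~V. Widder, \emph{The Convolution Transform}, Princeton University Press, 1955.
\bibitem{In} A.~E. Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc., 9 (1934), pp.~29--32.
\bibitem{IM} K.~Ishige and M.~Murata, \emph{Uniqueness of nonnegative solutions of the Cauchy problem for parabolic equations on manifolds or domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 30 (2001), pp.~171--223.
\bibitem{KK} I.~S. Kac and M.~G. Krein, \emph{On the spectral functions of the string}, Amer. Math. Soc. Transl. (2), 103 (1974), pp.~19--102.
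\bibitem{KS} I.~Karatzas and S.~E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.
\bibitem{Ke} J.~T. Kent, \emph{Eigenvalue expansions for diffusion hitting times}, Z. Wahrsch. Verw. Gebiete, 52 (1980), pp.~309--319.
\bibitem{Ko} S.~Kotani, \emph{On a condition that one-dimensional diffusion processes are martingales}, in S\'eminaire de Probabilit\'es XXXIX, Lecture Notes in Math. 1874, Springer, 2006, pp.~149--156.
\bibitem{Ku} U.~K\"uchler, \emph{On parabolic functions of one-dimensional quasidiffusions}, Publ. Res. Inst. Math. Sci., 16 (1980), pp.~269--287.
\bibitem{MM} P.~J. Mendez-Hernandez and M.~Murata, \emph{Semismall perturbations, semi-intrinsic ultracontractivity, and integral representations of nonnegative solutions for parabolic equations}, J. Funct. Anal., 257 (2009), pp.~1799--1827.
\bibitem{Pr} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged), 34 (1973), pp.~335--343.
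\bibitem{Ru} J.~Ruf, \emph{One-dimensional Feynman--Kac regularity under the Engelbert--Schmidt conditions}, arXiv:2608.29854, 2026.
\bibitem{Sa} S.~Sawyer, \emph{A Fatou theorem for the general one-dimensional parabolic equation}, Indiana Univ. Math. J., 24 (1974), pp.~451--498.
\bibitem{Ta} S.~T\"acklind, \emph{Sur les classes quasianalytiques des solutions des \'equations aux d\'eriv\'ees partielles du type parabolique}, Nova Acta Regiae Soc. Sci. Upsaliensis (4), 10 (1936), pp.~1--57.
\bibitem{Ts} Y.~Tsuzuki, \emph{Boundary conditions at infinity for Black--Scholes equations}, arXiv:2401.05549, 2024.
\bibitem{Ty} A.~Tychonoff, \emph{Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur}, Mat. Sb., 42 (1935), pp.~199--216.
\bibitem{W} D.~V. Widder, \emph{Positive temperatures on an infinite rod}, Trans. Amer. Math. Soc., 55 (1944), pp.~85--95.
\bibitem{Ze} A.~Zettl, \emph{Sturm-Liouville Theory}, American Mathematical Society, 2005.
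\bibitem{Z1} Ya.~I. Zhitomirskii, \emph{Uniqueness classes of solutions of the Cauchy problem for linear equations with increasing coefficients}, Math. USSR-Izv., 1 (1967), pp.~737--756.
\bibitem{Z2} Ya.~I. Zhitomirskii, \emph{Uniqueness classes for solutions of the Cauchy problem for linear equations with rapidly increasing coefficients}, Math. USSR-Izv., 1 (1967), pp.~1109--1129.
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{l:reg}}\label{a:reg}
Let $l<a<x<b<r$, and let $q_a(\cdot,x)$ and $q_b(\cdot,x)$ be the densities of $T_{a,b}$ on the events of exit through $a$ and through $b$. Since $c$ is arbitrary, Lemma \ref{l:passage} applies to them. If $v$ satisfies (\ref{e:mv}) and $g=v(0,\cdot)$, then
\begin{equation}\label{e:rect}
v(t,x)=E^x[g(X_t);t<T_{a,b}]+\sum_{y\in\{a,b\}}\int_0^tq_y(t-s,x)v(s,y)ds.
\end{equation}

(1) For a classical solution, It\^o's formula gives (\ref{e:mv}) with $\rho\wedge(t-\eps)$ in place of $\rho$, and we let $\eps\to0$. Conversely, suppose $\sigma$ is continuous. The integrals in (\ref{e:rect}) are classical solutions on $(a,b)$ by Lemma \ref{l:passage}(2). So is the first term: for continuous $\sigma$ the killed semigroup maps every $L^2(m)$ function to a function that is $C^{1,2}$ for $t>0$ and solves the equation \cite[Sections 3 and 4]{Ru}.

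(2) By the strong Markov property $v=Pg$ satisfies (\ref{e:mv}), so only continuity is at issue. Given $b$ and $s_0<T$, fix $a<x<b$. By Lemma \ref{l:passage} there is an $\eta\in(0,T-s_0)$ near which $q_b(\cdot,x)$ is bounded away from zero. Since $v(s_0+\eta,x)<\infty$, (\ref{e:rect}) shows that $v(\cdot,b)$ is integrable near $s_0$. Thus $v(\cdot,y)$ is locally integrable on $[0,T)$ for every $y$. All terms in (\ref{e:rect}) are then continuous in $t$, and so $v(\cdot,x)$ is continuous for every $x$.

Now let $t_n\to t$ and, say, $x_n\downarrow x$. Fix $b>x_1$ and use (\ref{e:mv}) at $(t_n,x_n)$ with $\rho=t_n\wedge T_{x,b}$. The point $(t_n-\rho,X_\rho)$ lies on the parabolic boundary of a fixed rectangle with spatial side $[x,b]$, and the restriction of $v$ to this boundary is bounded and continuous. As $E^{x_n}[\rho]\to0$ and $E^{x_n}[X_\rho-x]=x_n-x\to0$, this point tends to $(t,x)$ in probability. Hence $v(t_n,x_n)\to v(t,x)$.\qed

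\section{Proof of Theorem \ref{t:main}}\label{a:main}
We prove $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(4)$. The implication $(2)\Rightarrow(1)$ follows by considering $\pm v$.

\medskip\noindent\emph{Step 1: A series form of the criterion.}
In this step we assume that
\begin{equation}\label{e:caseC}
r\mbox{ is natural and }\kappa(\lambda)>0\mbox{ for all }\lambda\geq0.
\end{equation}
Then $\chi_\lambda/H\leq\kappa(\lambda+1)^{-1}\chi_\lambda/\chi_{\lambda+1}$ tends to $0$ at $r$, and it also vanishes at $c$. For $k\geq0$ let $\mu_k:=2^k$ and let $a_k\in(c,r)$ be a point at which $\chi_{\mu_k}/H$ is maximal. Since $\chi_{\mu_k}/\chi_{\mu_{k-1}}$ is strictly increasing, $a_{k-1}\leq a_k$. Moreover $a_k\to r$. Otherwise we would have $a_k\leq a<b<r$ for all $k$, and
\[
\frac{\chi_{\mu_k}(b)}{\chi_{\mu_k}(a)}\leq\frac{\chi_{\mu_k}(b)}{\chi_{\mu_k}(a_k)}\leq\frac{H(b)}{H(a_k)}
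\]
would be bounded, contrary to (\ref{e:sturm}) and (\ref{e:real}). Define
\[
t_k:=\tau_{\mu_k}(a_{k-1},a_k),\qquad k\geq1.
\]
We claim that
\begin{equation}\label{e:series}
F(h)=\infty\iff\sum_{k\geq1}t_k=\infty.
\end{equation}

We have $\kappa(\lambda)\chi_\lambda(a_k)\leq H(a_k)=\kappa(\mu_k)\chi_{\mu_k}(a_k)$ for every $\lambda$. Hence $\kappa(\lambda)\chi_\lambda\leq\kappa(\mu_k)\chi_{\mu_k}$ on $(c,a_k]$ if $\lambda>\mu_k$, and on $[a_k,r)$ if $\lambda<\mu_k$. The supremum defining $h$ may thus be restricted to $\lambda\leq\mu_k$ on the first interval and to $\lambda\geq\mu_k$ on the second. Therefore
\begin{equation}\label{e:mono}
h/\chi_{\mu_k}\mbox{ is nonincreasing on }(c,a_k]\mbox{ and nondecreasing on }[a_k,r).
\end{equation}
Using the first half of (\ref{e:mono}) for $x\in(a_{k-1},a_k]$ in (\ref{e:feller}), we get $F(h)\geq\sum_kt_k$.

For the converse, write $\chi=\chi_{\mu_{k-1}}$. By the second half of (\ref{e:mono}), with $k-1$ in place of $k$, the part of $F(h)$ with $y\in(a_{k-1},a_k]$ is at most
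\[
\tau_{\mu_{k-1}}(a_{k-1},a_k)+\int_c^{a_k}\chi^2dm\int_{a_k}^r\frac{dx}{\chi^2(x)}\leq4t_k+\frac1{\mu_{k-1}}.
\]
Here we used $\mu_{k-1}\int_c^a\chi^2dm=\int_c^a\chi\chi''dx\leq\chi(a)\chi'(a)$ and, by convexity, $\int_a^r\chi^{-2}dx\leq1/(\chi(a)\chi'(a))$. The part with $y\leq a_0$ is at most $\int_c^{a_0}(y-c)m(dy)<\infty$. This proves (\ref{e:series}).

\medskip\noindent\emph{Step 2: Proof of $(4)\Rightarrow(3)$.}
Suppose that $H$ is not admissible at $r$. We show that the integral involving $M_r$ is finite. By Lemma \ref{l:easy}, $\kappa(\lambda)>0$ for all $\lambda$. We shall use
\begin{equation}\label{e:logint}
\int_0^\infty\half\log\Big(1+\frac{\xi^2}{\theta^2}\Big)\frac{d\xi}{\xi^2}=\int_0^\infty\frac{d\xi}{\xi^2+\theta^2}=\frac{\pi}{2\theta}.
\end{equation}
If $r$ is not natural, (\ref{e:product}) gives
\[
\log M_r(\xi)\leq-\log\kappa(0)+\half\sum_n\log\Big(1+\frac{\xi^2}{\lambda_n^2(r)}\Big),
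\]
and Lemma \ref{l:natural} finishes the argument.

Otherwise (\ref{e:caseC}) holds and $\sum_kt_k<\infty$. Fix $k\geq1$ and write $\mu=\mu_{k-1}$ and $N=N_{a_{k-1},a_k}$. For $x\in[a_{k-1},a_k]$ the choice of $a_{k-1}$ gives $H(x)/H(a_{k-1})\geq\chi_\mu(x)/\chi_\mu(a_{k-1})$. Subtracting (\ref{e:real}) from (\ref{e:imag}), we find
\[
\log\frac{|\chi_{i\xi}(x)|}{H(x)}-\log\frac{|\chi_{i\xi}(a_{k-1})|}{H(a_{k-1})}\leq\omega_k(\xi):=\int_0^\infty\Big(\frac{\xi^2}{\xi^2+\theta^2}-\frac{\mu}{\mu+\theta}\Big)^+N(\theta)\frac{d\theta}{\theta}.
\]
Since $|\chi_{i\xi}|$ is increasing and $H$ is bounded away from zero on $[c,a_0]$, it follows that
\begin{equation}\label{e:Mbound}
\log M_r(\xi)\leq C+\log|\chi_{i\xi}(a_0)|+\sum_{k\geq1}\omega_k(\xi).
\end{equation}
The positive part in the definition of $\omega_k$ vanishes unless $\xi^2>\mu\theta$, and it never exceeds $\theta/\mu$. Its integral against $\xi^{-2}d\xi$ is thus at most $\theta^{1/2}\mu^{-3/2}$. By (\ref{e:logint}) this integral is also at most $2/\theta$. Hence, with $J:=\int_\mu^\infty N(\theta)\theta^{-2}d\theta$,
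\[
\int_0^\infty\frac{\omega_k(\xi)}{\xi^2}d\xi\leq\mu^{-3/2}\int_0^\mu\frac{N(\theta)}{\sqrt\theta}d\theta+2J.
\]
Averaging (\ref{e:sturm}) over $\theta'\geq\mu$ against $\mu(\theta')^{-2}d\theta'$ gives $N(\theta)\leq1+\mu J$ for $\theta\leq\mu$. Also $J\leq9t_k$ by (\ref{e:tau}), because $\mu_k+\theta\leq3\theta$ for $\theta\geq\mu$. Therefore
\[
\int_0^\infty\frac{\omega_k(\xi)}{\xi^2}d\xi\leq\frac2\mu+4J\leq2^{2-k}+36t_k,
\]
which is summable in $k$. The term $\log|\chi_{i\xi}(a_0)|$ in (\ref{e:Mbound}) is integrable against $\xi^{-2}d\xi$ on $[1,\infty)$ by (\ref{e:product}) and (\ref{e:logint}).

\medskip\noindent\emph{Step 3: A stopping rule.}
Suppose $H$ is admissible at $r$. Let $c<x<b<r$, $t>0$ and $\eps>0$. We construct $b'<r$ and a stopping time $\rho$ such that, under $P^x$,
\begin{equation}\label{e:rule}
T_b\leq\rho\leq T_{b'},\qquad E^x\big[H(X_\rho);\rho\leq t\wedge T_c\big]\leq\eps.
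\end{equation}
If $\kappa(\lambda)=0$ for some $\lambda$, take $\rho=T_{b'}$. By (\ref{e:laplace}) the expectation is at most $e^{\lambda t}\chi_\lambda(x)H(b')/\chi_\lambda(b')$, which is below $\eps$ for a suitable $b'>b$.

Otherwise Lemma \ref{l:easy}(2) shows that (\ref{e:caseC}) holds, and $\sum_kt_k=\infty$ by Step 1. Fix $j$ with $a_j\geq b$. For $n\geq j$, on the event $[T_{a_n}<T_c]$, put $\Delta_k:=T_{a_k}-T_{a_{k-1}}$ and
\[
Z_n:=\prod_{k=j+1}^ne^{-\mu_{k+1}\Delta_k}\frac{\chi_{\mu_{k+1}}(a_k)}{\chi_{\mu_{k+1}}(a_{k-1})},\qquad W_n:=\sum_{k=j+1}^n\mu_{k+1}\Big(\Delta_k-\frac{t_k}{8}\Big).
\]
Set $Z_n:=0$ off this event. By (\ref{e:laplace}) and the strong Markov property, $(Z_n)_{n\geq j}$ is a nonnegative $(\cF_{T_{a_n}})$-martingale with mean at most $1$. The choice of $a_k$ and (\ref{e:tau}) give
\begin{align*}
\frac{H(a_k)}{H(a_{k-1})}\leq\frac{\chi_{\mu_k}(a_k)}{\chi_{\mu_k}(a_{k-1})}
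&=\frac{\chi_{\mu_{k+1}}(a_k)}{\chi_{\mu_{k+1}}(a_{k-1})}\exp\Big(-\int_{\mu_k}^{2\mu_k}\tau_\lambda(a_{k-1},a_k)d\lambda\Big)\\
&\leq\frac{\chi_{\mu_{k+1}}(a_k)}{\chi_{\mu_{k+1}}(a_{k-1})}e^{-\mu_{k+1}t_k/8},
\end{align*}
since $\tau_\lambda(a_{k-1},a_k)\geq t_k/4$ for $\lambda\leq2\mu_k$. Multiplying these inequalities, we obtain
\begin{equation}\label{e:HZ}
H(a_n)\leq H(a_j)Z_ne^{W_n}\qquad\mbox{on }[T_{a_n}<T_c].
\end{equation}
Choose $R>0$ with $H(a_j)e^{-R}\leq\eps$, and then $n$ with $\frac18\sum_{k=j+1}^nt_k>t+R$. Let $\nu$ be the first index $k>j$ with $T_{a_k}<T_c$ and $W_k\leq-R$, where $\nu=\infty$ if there is none. Define
\[
\rho:=T_{a_{\nu\wedge n}},\qquad b':=a_n.
\]
If $\nu>n$ and $T_{a_n}<T_c$, then $W_k>-R$ for $j<k\leq n$. Summation by parts yields
\[
\sum_{k=j+1}^n\Big(\Delta_k-\frac{t_k}8\Big)=\frac{W_n}{\mu_{n+1}}+\sum_{k=j+1}^{n-1}\Big(\frac1{\mu_{k+1}}-\frac1{\mu_{k+2}}\Big)W_k\geq-\frac{R}{\mu_{j+2}}\geq-R,
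\]
so that $\rho=T_{a_n}>t$. Thus $\nu\leq n$ on $[\rho\leq t\wedge T_c]$. By (\ref{e:HZ}) and optional stopping, the expectation in (\ref{e:rule}) is at most $H(a_j)e^{-R}E^x[Z_{\nu\wedge n}]\leq\eps$.

\medskip\noindent\emph{Step 4: Proof of $(3)\Rightarrow(2)$.}
For a solution $v$ define
\[
\Pi v(t,x):=E^x[v(t-T_c,c);T_c\leq t].
\]
We prove two statements, which are used again in Appendix \ref{a:bs}.

\begin{lemma}\label{l:oneend}
Let $H$ be admissible at $r$. Let $v$ be a solution with $g:=v(0,\cdot)\geq0$ and $v\geq-CH$ on $[0,T)\times(c,r)$. Then, on this set,
\[
v(t,x)\geq E^x[g(X_t);t<T_c\wedge\zeta]+\Pi v(t,x).
\]
\end{lemma}
\begin{proof}
Take $\rho$ as in (\ref{e:rule}) and apply (\ref{e:mv}) at $t\wedge\rho\wedge T_c$. This gives
\[
v(t,x)\geq E^x[g(X_t);t<T_c\wedge T_b]+\Pi v(t,x)-\max_{s\leq t}|v(s,c)|\,P^x(T_b<T_c\leq t)-C\eps.
\]
Let $\eps\to0$ and then $b\uparrow r$. The probability tends to zero, because a path that hits $c$ stays in a compact subset of $[c,r)$ until it does so.
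\end{proof}

\begin{lemma}\label{l:glue}
A solution with $v(0,\cdot)\geq0$ and $v\geq\Pi v$ on $[0,T)\times(l,r)$ is nonnegative.
\end{lemma}
\begin{proof}
Fix $t<T$ and let $A:=\max_{s\leq t}e^{-s}v^-(s,c)$. Then $v(s,x)\geq\Pi v(s,x)\geq-Ae^s$ for all $s\leq t$ and all $x$. For $a<c<b$, (\ref{e:mv}) at $s\wedge T_{a,b}$ gives $v(s,c)\geq-Ae^sE^c[e^{-T_{a,b}}]$. Hence $A\leq AE^c[e^{-T_{a,b}}]$, which forces $A=0$.
\end{proof}
Under (3), Lemma \ref{l:oneend} applies at both boundaries, and Lemma \ref{l:glue} yields (2).

\medskip\noindent\emph{Step 5: Proof of $(1)\Rightarrow(4)$.}
Suppose that $\int_1^\infty\xi^{-2}\log M_r(\xi)d\xi<\infty$. We construct a nonzero null solution in $\cC_H$.

Let $\bar v\in\cC_H$ be nonnegative and nonzero. There are $x_0$, $\eta>0$, $\delta>0$ and an interval $[t_0,t_0+2\delta]\subset[0,T)$ on which $\bar v(\cdot,x_0)\geq\eta$. By (\ref{e:mv}) and the strong Markov property,
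\[
\bar v(t_0+2\delta,x)\geq\eta P^x(T_{x_0}\leq2\delta)\geq\eta P^c(T_{x_0}\leq\delta)P^x(T_c\leq\delta).
\]
The factor $P^c(T_{x_0}\leq\delta)$ is positive by Lemma \ref{l:passage}, applied with another base point. Hence
\begin{equation}\label{e:Hlower}
P^x(T_c\leq\delta)\leq CH(x),\qquad l<x<r.
\end{equation}

The function $\omega(\xi):=\log^+M_r(\xi)+3\log(1+\xi)$ is finite and nondecreasing, and $\int_1^\infty\xi^{-2}\omega(\xi)d\xi<\infty$. Put $n_j:=\lceil\omega(2^{j+1})\rceil$ and $\ell_j:=2^{1-j}e$. Then $\sum_jn_j\ell_j<\infty$, and we choose $j_0$ with $\sum_{j\geq j_0}n_j\ell_j<\delta$. Consider a sum of independent random variables of which $n_j$ are uniform on $[0,\ell_j]$, for each $j\geq j_0$. It has a continuous density $f$ supported in $[0,\delta]$, with Laplace transform
\[
\hat f(\lambda)=\prod_{j\geq j_0}\Big(\frac{1-e^{-\ell_j\lambda}}{\ell_j\lambda}\Big)^{n_j}.
\]
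If $\re\lambda\geq0$, each factor has modulus at most $1$. If in addition $2^j\leq|\lambda|\leq2^{j+1}$, the $j$th factor has modulus at most $e^{-n_j}$. Thus $|\hat f(\lambda)|\leq Ce^{-\omega(|\lambda|)}$ for $\re\lambda\geq0$. By (\ref{e:product}), $|\chi_{\alpha+i\xi}(x)|\leq|\chi_{i\xi}(x)|\chi_\alpha(x)/(x-c)$ for $\alpha\geq0$ and $x>c$. Consequently
\begin{equation}\label{e:dom}
|\hat f(\alpha+i\xi)\chi_{\alpha+i\xi}(x)|\leq C\,\frac{\chi_\alpha(x)}{x-c}\,\frac{H(x)}{(1+|\xi|)^3}.
\end{equation}
For real $t$ and $x>c$, Cauchy's theorem shows that
\[
v_0(t,x):=\frac1{2\pi i}\int_{\re\lambda=\alpha}e^{\lambda t}\hat f(\lambda)\chi_\lambda(x)\,d\lambda
\]
does not depend on $\alpha\geq0$. Taking $\alpha=0$ gives $|v_0|\leq CH$. Letting $\alpha\to\infty$ and using $\log\chi_\alpha(x)=o(\alpha)$ gives $v_0(t,x)=0$ for $t<0$, and by continuity for $t=0$. Set $v_0:=0$ for $x\leq c$.

The function $v_0$ has a kink along $x=c$, which we remove by adding a potential. Let
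\[
v_1(t,x):=\int_0^\infty p(s,x,c)f(t-s)ds=\frac1{2\pi i}\int_{\re\lambda=1}e^{\lambda t}\hat f(\lambda)u^\lambda(x,c)\,d\lambda,
\]
where the second equality is Fourier inversion and $|u^\lambda(x,c)|\leq u^1(x,c)$. Clearly $v_1=0$ for $t\leq0$, and $v_1(\delta,c)>0$. The first passage decomposition of $p$ and (\ref{e:Hlower}) show that, for $t\leq\delta$,
\[
0\leq v_1(t,x)\leq\|f\|_\infty P^x(T_c\leq\delta)\int_0^\delta p(s,c,c)ds\leq CH(x).
\]
Now $v:=v_0+v_1$ is given by
\[
v(t,x)=\frac1{2\pi i}\int_{\re\lambda=1}e^{\lambda t}\hat f(\lambda)\Psi_\lambda(x)\,d\lambda,\qquad\Psi_\lambda:=u^\lambda(\cdot,c)+\chi_\lambda\chf_{(c,r)}.
\]
For real $\lambda>0$ the jumps of the two derivatives at $c$ cancel, so $\Psi_\lambda$ is $\lambda$-harmonic on all of $(l,r)$. The It\^o-Tanaka formula gives $\Psi_\lambda(x)=E^x[e^{-\lambda\rho}\Psi_\lambda(X_\rho)]$ for bounded stopping times $\rho\leq T_{a,b}$. The family $\Psi_\lambda(x)$ is analytic in $\re\lambda>0$ and locally bounded in $(\lambda,x)$. Therefore this identity extends to $\re\lambda>0$, and so does continuity in $x$ by Vitali's theorem. By (\ref{e:dom}) the integral defining $v$ converges absolutely and locally uniformly. Hence $v$ is continuous and, by Fubini's theorem, satisfies (\ref{e:mv}) for every real $t$.

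We have shown that $v=0$ for $t\leq0$, that $|v|\leq CH$ for $t\leq\delta$, and that $v(t,c)>0$ for $t$ near $\delta$. As $\delta<T$, the function $(t,x)\mapsto v(t-T+\delta,x)$ is a nonzero null solution in $\cC_H$. The argument at $l$ is symmetric.\qed

\section{Proof of Theorem \ref{t:bs}}\label{a:bs}
By Lemma \ref{l:reg}, $Pg^+$, $Pg^-$ and $Pg$ are solutions.

\medskip\noindent\emph{Step 1: Necessity.}
We have $Pg\geq-Pg^-$, so (b) holds with $H=1$ by Lemma \ref{l:easy}. Suppose that $r$ is not natural. Fix $x\in(c,r)$ and $\delta>0$ with $t+\delta<T$. For $b>x$ the strong Markov property gives
\[
\int_0^{t+\delta}E^x\big[|g(X_s)|;T_b\leq s<\zeta\big]ds\geq P^x(T_b\leq\delta)\int_0^tP|g|(s,b)\,ds.
\]
The left side tends to $0$ as $b\uparrow r$ by dominated convergence. By Lemma \ref{l:passage}, $(b-c)P^x(T_b\leq\delta)$ is bounded away from zero. Hence
\begin{equation}\label{e:trace}
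\lim_{b\uparrow r}\frac1{b-c}\int_0^tP|g|(s,b)\,ds=0.
\end{equation}

\medskip\noindent\emph{Step 2: Reduction to one boundary.}
Let $v$ be a solution with initial value $g$ that satisfies (a) and (b). Put $d:=v-Pg$ and $w:=d-\Pi d$. By Lemma \ref{l:glue}, applied to $\pm d$, and by symmetry, it suffices to show that $w=0$ on $[0,T)\times(c,r)$. The function $w$ is continuous in $t$. Since $d$ is a null solution, (\ref{e:mv}) and the strong Markov property give
\begin{equation}\label{e:wconv}
w(t,x)=\int_0^tw(t-s,b)\,\pi_{x,b}(ds),\qquad c<x<b<r.
\end{equation}

\medskip\noindent\emph{Step 3: The boundary $r$ is not natural.}
The total mass of $\pi_{x,b}$ is $(x-c)/(b-c)$, so
\[
\frac1{x-c}\int_0^t|w(s,x)|ds\leq\frac1{b-c}\int_0^t\big(|v|+P|g|+|\Pi d|\big)(s,b)\,ds.
\]
For $s\leq t$ we have $|\Pi d(s,b)|\leq CP^b(T_c<\infty)$. This is $o(b-c)$ as $b\uparrow r$: for $r=\infty$ this is trivial, and for $r<\infty$ the probability equals $(r-b)/(r-c)$. By (a) and (\ref{e:trace}), the right side above has lower limit zero. Hence $w=0$.

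\medskip\noindent\emph{Step 4: The boundary $r$ is natural.}
By (b), Lemma \ref{l:oneend} applies to $\tilde v:=v+Pg^-$ on every time interval $[0,t)$ with $t<T$. Its initial value is $g^+$, and $E^x[g^+(X_t);t<T_c\wedge\zeta]=(Pg^+-\Pi Pg^+)(t,x)$. Since $d=\tilde v-Pg^+$, the lemma says that $w\geq0$.

Convolving (\ref{e:wconv}) with $K_x$ and using (\ref{e:conv}), we see that
\[
\Phi(t):=\frac1{b-c}\int_0^tK_b(t-s)w(s,b)\,ds
\]
does not depend on $b\in(c,r)$. Fix $t,\delta>0$ with $t_1:=t+\delta<T$. By log-concavity, $K_b(s)/K_b(s+\delta)$ is nondecreasing in $s$. As $w\geq0$, it follows that
\begin{equation}\label{e:ratio}
0\leq\Phi(t)\leq\frac{K_b(t)}{K_b(t_1)}\Phi(t_1)\qquad\mbox{for every }b.
\end{equation}
We claim that this ratio tends to zero as $b\uparrow r$. If not, there is an $\alpha\geq0$ such that $K_b(t_1)\leq e^{\alpha\delta}K_b(t)$ for points $b$ arbitrarily close to $r$. For such $b$ the log-concave function $\varphi(s):=e^{-\alpha s}K_b(s)$ satisfies $\varphi(t_1)\leq\varphi(t)$, so it is nonincreasing on $[t_1,\infty)$. Then
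\[
\int_{t_1}^\infty e^{-s}\varphi(s)ds=2\int_0^\infty e^{-t_1-2y}\varphi(t_1+2y)dy\leq2e^{t_1}\int_{t_1}^\infty e^{-2s}\varphi(s)ds.
\]
The same inequality is obvious for the integrals over $[0,t_1]$. Adding the two and using (\ref{e:LK}), we obtain
\[
\frac{(\alpha+2)\chi_{\alpha+2}(b)}{(\alpha+1)\chi_{\alpha+1}(b)}\leq2e^{t_1},
\]
which contradicts Lemma \ref{l:natural}. This proves the claim, and (\ref{e:ratio}) gives $\Phi=0$. Since $K_b>0$ on $(0,\infty)$ and $w(\cdot,b)$ is continuous and nonnegative, we conclude that $w=0$.\qed

\end{document}
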